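\documentclass[a4paper,english,twocolumn,pra]{revtex4}

\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\W}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Work distribution from a single image in a photonic system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the work distribution of a driven quantum system emulated by paraxial light can be read from one far-field image, with no interferometer and no adjustable element. The system occupies one transverse coordinate and the other records the work. For an arbitrary potential, it suffices to tilt the refractive index pattern that performs the driving. We prove that the resulting error is quadratic in the tilt, with an explicit constant that depends neither on the static potential nor on the temperature. For harmonic initial and final Hamiltonians, six fixed phase masks realize an exact work meter for every initial state and every completely positive process, with no mode cut-off. This meter attains the optimal number of photons, including the leading constant. To estimate $K$ work probabilities, any single-pass scheme with two detectors asymptotically needs at least $K-1$ times as many photons in the worst case. We give examples and discuss the tolerances of both set-ups.
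\end{abstract}

\maketitle

\section{Introduction}

The work received by a small system driven out of equilibrium changes from run to run, and the fluctuation relations constrain its whole probability distribution \cite{Jarzynski,Campisi}. For a quantum system, this distribution is defined by two energy measurements. The system starts in a state $\rho$, its Hamiltonian $\bH_I=\sum_n\varepsilon^I_n\Pi^I_n$ is measured, a process $\Phi$ acts, and $\bH_F=\sum_m\varepsilon^F_m\Pi^F_m$ is measured. The outcomes have probabilities
\begin{equation}
p_{m,n}=\Tr\left[\Pi^F_m\,\Phi\left(\Pi^I_n\rho\,\Pi^I_n\right)\right].
\end{equation}
We write $P$ for the distribution of $\W=\varepsilon^F_m-\varepsilon^I_n$ and
\begin{equation}
G(s)=\sum_n e^{-is\varepsilon^I_n}\,\Tr\left[e^{is\bH_F}\Phi\left(\Pi^I_n\rho\,\Pi^I_n\right)\right]
\label{eq:G}
\end{equation}
for its characteristic function. The last form also covers a continuous final spectrum. If $\Phi$ is not unitary, $\W$ includes heat, but we keep the name work.

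The function $G$ can be obtained point by point from a two-path interferometer \cite{Dorner,Mazzola}. Talarico \emph{et al.}\ \cite{Talarico} proposed an optical version, in which Hermite-Gaussian (HG) modes represent the levels of a harmonic oscillator. It needs a stabilized interferometer, a copy of the process in each arm, and a scan of the order of two fractional Fourier transforms (FRFT), which they identified as probably the hardest requirement. The scan is repeated for each input mode below a cut-off. For other potentials, one would need graded-index media of variable length. Subsequent optical experiments analyzed the orbital angular momentum of oscillator modes, which were either prepared one at a time \cite{Araujo,Zanin} or heralded by an entangled partner \cite{Ribeiro}.

Outside this platform, Roncaglia, Cerisola and Paz showed that a pointer coupled to the energy before and after the process samples $\W$ directly \cite{Roncaglia,DeChiara,TalknerHanggi}. Their meter has been built with cold atoms \cite{Cerisola}. Its difficulty is that the pointer must be coupled to the full Hamiltonian, including the kinetic energy.

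Here we obtain that coupling with static optics, using as pointer the transverse coordinate left idle in Ref.~\cite{Talarico}. There are three results. First, a tilted graded-index medium measures the work done by its own driving, for any potential. Its error is bounded uniformly in the state and in the static potential, Eq.~(\ref{eq:main}). Second, for oscillators and arbitrary processes, six phase masks give an exact meter, Eq.~(\ref{eq:exact}). Third, this meter is optimal in the number of photons, Eq.~(\ref{eq:all}), while the two-detector method is not, however it is adapted, Eq.~(\ref{eq:lower}). To our knowledge, no earlier optical scheme gives the work distribution of an anharmonic system in a single setting.

Several ingredients are known. Driving by an ideal clock goes back at least to Howland \cite{Howland}, and its relation to work is studied in Ref.~\cite{Cepollaro}. Finite-dimensional clocks are analyzed in Ref.~\cite{Woods}. The energy lost by a fast projectile \cite{Jacob} or by a dynamical work agent \cite{Han} is known to approach the two-measurement statistics in suitable limits. Our first result turns this mechanism into an optical instrument and supplies a non-asymptotic bound valid for unbounded Hamiltonians. The three-mask multichannel FRFT comes from the Radon-Wigner display of Mendlovic \emph{et al.}\ \cite{Mendlovic}. Recombining finitely many such channels sorts modes modulo the number of channels \cite{Ionicioiu,Lipka}. We use a continuum of channels, coherently, on both sides of the process.

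\section{Experimental set-up and protocol}

\subsection{The system}

We work with the scalar paraxial equation
\begin{equation}
i\partial_z\Psi=\left[-\frac{\partial_x^2+\partial_y^2}{2k}+V(x,y,z)\right]\Psi ,
\label{eq:parax}
\end{equation}
where $k$ is the wavenumber in a medium of index $n_0$ and $V=-k\,\Delta n/n_0$. The distance $z$ is the time, $\hbar=1$, and energies are inverse lengths. The system is the coordinate $x$.

For a constant $\theta>0$, let $u=\theta y$, and let $q=k_y/\theta$ be its conjugate momentum. The input beam is the product of $\rho$ and a normalized profile $g(u)$, with
\begin{equation}
\hat g(q)=\frac{1}{\sqrt{2\pi}}\int du\, g(u)e^{-iqu}.
\end{equation}
The measured signal $I(q)$ is the normalized far-field intensity, summed along $x$. We compare signals through the total variation distance $d(I,I')=\frac12\int dq\,|I-I'|$. It bounds the error in the power that reaches any set of pixels.

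The ideal meter of Refs.~\cite{Roncaglia,DeChiara} is the sequence
\begin{equation}
e^{-iu\bH_I}\;\rightarrow\;\Phi\;\rightarrow\;e^{iu\bH_F}\;\rightarrow\;\mbox{measure } q .
\label{eq:ideal}
\end{equation}
Call its signal $I_0$, and let the populated initial levels be at least $\Delta_I$ apart. If $\rho$ commutes with $\bH_I$, or if $\hat g$ vanishes for $|q|>\Delta_I/2$, then
\begin{equation}
I_0(q)=P_g(q)\equiv\int P(d\W)\,|\hat g(q-\W)|^2 .
\label{eq:conv}
\end{equation}
This is the work distribution seen through the known instrument function $|\hat g|^2$. Without either condition,
\begin{equation}
d(I_0,P_g)\le 8\|g''\|/\Delta_I^2 ,
\label{eq:coh}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm for functions and the operator norm for operators. Both statements are derived in Appendix~\ref{app:pointer}. We now describe two realizations of Eq.~(\ref{eq:ideal}).

\subsection{The tilted medium}

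Consider the driven Hamiltonian
\begin{equation}
\bH(t)=\bH_I+v(t),\qquad \bH_I=-\frac{\partial_x^2}{2k}+V_I(x).
\end{equation}
We only require $\bH_I$ to be self-adjoint. The drive $v(t)=v(x,t)$ is bounded, as any index change is, and twice continuously differentiable in operator norm. It vanishes for $t\le0$ and is constant for $t\ge\tau$. Thus $\bH_F=\bH(\tau)$, and $\Phi$ is the evolution from $0$ to $\tau$.

The usual emulation writes $V_I(x)+v(x,z)$ into the medium. We write instead
\begin{equation}
V(x,y,z)=V_I(x)+v(x,z-\theta y),
\label{eq:tilt}
\end{equation}
between flat faces at $z_{in}=-T/2$ and $z_{out}=\tau+T/2$. The profile $g$ vanishes for $|u|>T/2$ and has a square-integrable second derivative on the real line. Light entering at $u$ spends an extra time $u$ under $\bH_I$, and the same time less under $\bH_F$. These delays supply the two couplings of Eq.~(\ref{eq:ideal}).

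Diffraction along $y$ spoils this picture, since it moves light between different values of $u$. Our first result controls this effect. For every $\rho$, the solution of Eq.~(\ref{eq:parax}) satisfies
\begin{equation}
d(I,I_0)\le\delta\equiv\frac{\theta^2(\tau+T)}{2k}\Big(\|g''\|+2a_1\|g'\|+a_2\Big),
\label{eq:main}
\end{equation}
with
\begin{equation}
a_1=\int_0^\tau\! dt\,\|\dot v\|,\qquad a_2=a_1^2+\int_0^\tau\! dt\,\|\ddot v\| .
\label{eq:a}
\end{equation}
If $\rho$ is a mixture of eigenstates of $\bH_I$, for instance a thermal state, then $d(I,P_g)\le\delta$. In this case one may also use
\begin{equation}
\begin{split}
a_1&=\sup_t\,\langle\W_t^2\rangle^{1/2},\\
a_2&=\sup_t\left[\langle\W_t^4\rangle^{1/2}+\langle\dot v(t)^2\rangle_t^{1/2}\right].
\end{split}
\label{eq:amom}
\end{equation}
Here $\W_t$ is the work of the protocol stopped at time $t$, and $\langle\cdot\rangle_t$ is the average in the state evolved up to $t$. The proof is in Appendix~\ref{app:tilt}, where we also show that the order $\theta^2$ cannot be improved.

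The constants in Eq.~(\ref{eq:a}) contain neither $V_I$, nor the temperature, nor the number of populated modes. The design does not use the eigenfunctions or the spectrum of $\bH_F$.

A convenient profile is
\begin{equation}
g(u)=\sqrt{\frac{8}{3T}}\cos^2\frac{\pi u}{T},\qquad |u|\le T/2,
\label{eq:window}
\end{equation}
for which $\|g'\|=2\pi/(\sqrt3\,T)$ and $\|g''\|=4\pi^2/(\sqrt3\,T^2)$. The root-mean-square resolution in work is $\|g'\|$. One therefore chooses $T$ to set the resolution, and then $\theta$ to make $\delta$ as small as desired. The beam width $T/\theta$ grows only as $\delta^{-1/2}$.

\subsection{The six-mask meter}

Now let the initial and final Hamiltonians be oscillators,
\begin{equation}
\bH=\frac{\omega}{2}\left(\bX^2+\bP^2\right)+c,\qquad[\bX,\bP]=i .
\end{equation}
Their frequencies, centers and squeezing may differ. The process is any completely positive and trace preserving (CPTP) map acting on $x$.

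With $\alpha=\omega u$ and $|\alpha-2\pi j|<\pi$ for an integer $j$, the lens decomposition of the FRFT \cite{Lohmann} reads
\begin{equation}
\begin{split}
e^{-iu\bH}={}&(-1)^je^{-icu}\,e^{-\frac i2\tan(\alpha/2)\bX^2}\\
&\times e^{-\frac i2\sin(\alpha)\bP^2}\,e^{-\frac i2\tan(\alpha/2)\bX^2}.
\end{split}
\label{eq:three}
\end{equation}
Since $u$ is a coordinate, each of the three operator factors is a fixed two-dimensional phase mask. The scalar factor is included in one of them. Between the masks, cylindrical lenses Fourier transform $x$ and image $y$ (Appendix~\ref{app:masks}), so there is no diffraction error. Replacing $u$ by $-u$ gives $e^{iu\bH}$. The set-up is
\begin{equation}
\begin{split}
&\mbox{Slit}\rightarrow\mathcal F_y\rightarrow\mbox{3 masks}\rightarrow\mbox{Process}\\
&\qquad\rightarrow\mbox{3 masks}\rightarrow\mathcal F_y\rightarrow\mbox{Camera},
\end{split}
\end{equation}
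where $\mathcal F_y$ Fourier transforms $y$ and images $x$.

The slit confines $\hat g$ to $|q|\le w/2$, and we take $w\le\omega_I$. Equation~(\ref{eq:conv}) then gives our second result:
\begin{equation}
I(q)=\sum_{m,n}p_{m,n}\left|\hat g\left(q-\varepsilon^F_m+\varepsilon^I_n\right)\right|^2
\label{eq:exact}
\end{equation}
for every $\rho$ and every $\Phi$. The camera sees images of the slit displaced by the work values. All HG orders are treated at once, no light is discarded after the slit, and each photon gives $\W$ to within $w/2$.

If $\omega_F/\omega_I$ is rational, the work values lie on a lattice $\W_0+\Delta\mathbb Z$ with $\Delta\le\omega_I$. For $w<\Delta$ the images are disjoint, and each photon is an exact sample of $P$.

A slit illuminates masks of unbounded extent, but an exact reconstruction is also possible with a finite range of $u$. Let $\rho$ commute with $\bH_I$, and let $g$ be constant on $|u|\le T/2$ and zero elsewhere, with $T>\pi/\Delta$. From the positions $q_1,\dots,q_N$ of $N$ photons, form
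\begin{equation}
\hat P(\W)=\frac{\Delta}{2\pi N}\sum_{l=1}^N\int_{-\pi/\Delta}^{\pi/\Delta}ds\,\frac{e^{is(q_l-\W)}}{1-|s|/T}.
\label{eq:est}
\end{equation}
This estimator is unbiased, and its mean squared error summed over the whole lattice obeys
\begin{equation}
\mathbb E\sum_{\W}\big[\hat P(\W)-P(\W)\big]^2\le\frac{T\Delta}{T\Delta-\pi}\,\frac1N .
\label{eq:var}
\end{equation}
For $\omega_I=\omega_F=\omega$ and $T=3\pi/(2\omega)$, the bound is $3/N$. All six masks are then smooth, with $|\tan(\alpha/2)|\le1+\sqrt2$.

\subsection{Number of photons}

Let $\bH_I=\bH_F$ be an oscillator of frequency $\omega$, initially at inverse temperature $\beta$. Fix integers $K\ge2$ and $M\ge1$. We ask for the probabilities of the $K$ work values $jM\omega$, $j=1,\dots,K$, and measure the error by
\begin{equation}
R=\mathbb E\sum_{j=1}^K\big[\hat P(jM\omega)-P(jM\omega)\big]^2 .
\end{equation}
Counting $N$ photons in the slit images gives, for every process,
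\begin{equation}
R\le R_0\equiv\frac{1-1/K}{N}.
\label{eq:R0}
\end{equation}
This is optimal to leading order. For any quantum strategy that uses the process $N$ times, there is a CPTP map with
\begin{equation}
R\ge R_0\,\big(1+N^{-1/2}\big)^{-2}.
\label{eq:all}
\end{equation}

To compare with interferometry, consider any \emph{single-pass scheme with $D$ outcomes}, $D\ge2$. In such a scheme, each photon is prepared in an arbitrary state of $x$ and of auxiliary degrees of freedom. It crosses the process at most once on each of its paths, and then undergoes a measurement with at most $D$ outcomes. All settings may depend on earlier results. The interferometer of Ref.~\cite{Talarico} is of this kind with $D=2$, whatever modes, FRFT orders and phases are used.

Let $r=\min(D,K)-1$. For every such scheme and every estimator, there is a \emph{unitary} process with
\begin{equation}
R\ge\left(1-e^{-\beta M\omega}\right)^2\frac{K-1}{r}\,\frac{R_0}{(1+\gamma)^3},
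\label{eq:lower}
\end{equation}
where
\begin{equation}
\gamma=\left[\frac{\pi^2K^2(1+\ln K)^2}{rN}\right]^{1/3}.
\end{equation}
The first factor in Eq.~(\ref{eq:lower}) is close to one for $\beta M\omega\gg1$, and it can be omitted if non-unitary processes are admitted. As $N$ grows, $\gamma$ tends to zero. Hence, for the same small worst-case error over CPTP maps, two detectors need asymptotically at least $K-1$ times as many photons as the six-mask meter. These bounds are proved in Appendix~\ref{app:lower}.

\subsection{Examples}

Take first the momentum kick considered in Ref.~\cite{Talarico}, a sudden change $\bP\to\bP+\kappa$ in the Hamiltonian of a thermal oscillator with mean occupation $\bar n$. The second group of masks is the first with $u\to-u$ and with its middle mask displaced by $\kappa$. The slit image at $q=\ell\omega$ carries the fraction
\begin{equation}
P(\ell\omega)=e^{-\kappa^2(\bar n+1/2)+\beta\omega\ell/2}\,
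\mathcal I_{\ell}\Big(\kappa^2\sqrt{\bar n(\bar n+1)}\Big)
\end{equation}
of the light, where $\mathcal I_\ell$ is a modified Bessel function. This is the known distribution for a displaced oscillator \cite{Burada}. The Crooks relation appears as the brightness ratio $e^{\beta\omega\ell}$ between the images $\ell$ and $-\ell$.

For the tilted medium, take any guide $V_I$, such as a double well, and the ramp
\begin{equation}
v(x,t)=v_0(x)\left[\frac t\tau-\frac{1}{2\pi}\sin\frac{2\pi t}{\tau}\right],\quad 0\le t\le\tau .
\label{eq:ramp}
\end{equation}
Equation~(\ref{eq:a}) gives $a_1=\|v_0\|$ and $a_2=\|v_0\|^2+4\|v_0\|/\tau$. Let $k=1.5\times10^4\,$mm$^{-1}$ and $\|v_0\|=2\,$mm$^{-1}$, which correspond to red light in glass and an index change of $2\times10^{-4}$. With $\tau=2\,$mm, $T=40\,$mm and the profile (\ref{eq:window}), Eq.~(\ref{eq:main}) gives
\begin{equation}
\delta<0.012\,\theta^2
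\end{equation}
at a resolution of $0.091\,$mm$^{-1}$. A sample $42\,$mm long and a beam $40\,$mm wide thus reproduce $P_g$ to within $1.2\%$ at every temperature.

Sudden quenches are covered by short ramps. The propagator of Eq.~(\ref{eq:ramp}) is within $\tau\|v_0\|/2$ of $e^{-i\tau\bH_I}$, so its work distribution is within that distance of the sudden one.

\section{Experimental viability}

Both set-ups use one beam and one copy of the process. They require wavefront quality across the aperture, as a prism spectrometer does, but no phase lock between separate arms.

The tolerances can be stated explicitly. Suppose that mask $j$ has transmission $t_j$, with $|t_j|\le1$, in place of the ideal $e^{i\varphi_j}$. Let $e_j$ be the root mean square of $|t_j-e^{i\varphi_j}|$, weighted by the ideal intensity on that mask. Then the signal changes by
\begin{equation}
d\le e_1+\dots+e_6 .
\label{eq:tol}
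\end{equation}
This covers pixelation, phase errors and clipping. Higher temperatures produce wider beams, so they require larger and finer masks of the same design. In the tilted medium, an unwanted potential $\delta V$ adds at most $\int dz\,\|\delta V\|$ to Eq.~(\ref{eq:main}). Keeping the guide uniform along $y$ over centimeters is likely to be the main fabrication difficulty.

The thermal mixture need not be synthesized. The distribution $P$ depends only on the populations of nondegenerate initial levels, so the single coherent beam $\sum_n\sqrt{p_n}\,\phi_n(x)$ can replace it. Here $p_n$ are the Boltzmann weights and $\phi_n$ the initial modes. The replacement is exact with the slit. In the tilted medium it adds the error (\ref{eq:coh}), of order $(T\Delta_I)^{-2}$.

All our statements are analytical and refer to scalar paraxial optics. They do not include non-paraxial corrections, and we report no experiment or simulation.

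\section{Discussion}

{\em Range of the set-ups.} The two devices are complementary. The tilted medium accepts arbitrary potentials, with a controlled error. The masks are exact and accept an unknown process, but they need harmonic Hamiltonians at both ends. In both, one transverse coordinate is spent on the pointer. The two-dimensional systems accessible in Refs.~\cite{Talarico,Araujo} would need a further degree of freedom.

{\em Open dynamics.} Equation~(\ref{eq:exact}) holds for every CPTP map, with no access to the environment. It applies, for example, to a fluctuating phase screen that is uniform along $y$. Equation~(\ref{eq:main}) also holds when $v$ couples $x$ to the polarization. By convexity of $d$, it can be averaged over random drives.

{\em Work sources of finite mass.} The proof of Eq.~(\ref{eq:main}) uses no property of the Hilbert space of the system. In the variable $z-u$, the pointer is a particle of mass $k/\theta^2$ that moves at unit speed, drives the system and recoils. The bound therefore quantifies the back-action of such a work source on any system. By Eq.~(\ref{eq:amom}), the required mass is set by the fluctuations of work and power, and not by the total energy of the system.

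{\em Definition of work.} For states with coherences, the pointer profile selects the statistics. A slit gives the two-measurement distribution. For a Gaussian $g$ of vanishing width in $u$, Eq.~(\ref{eq:char}) divided by the characteristic function of $|\hat g|^2$ tends to $\Tr[e^{is\bH_F}\Phi(e^{-is\bH_I/2}\rho\, e^{-is\bH_I/2})]$. This is the full counting statistics of Ref.~\cite{Solinas}, which the same six masks can therefore probe.

\section{Conclusion}

The second transverse coordinate of a paraxial beam can record the work done on the first. Tilting the driving pattern does this for any potential, with an error that is quadratic in the tilt and uniform in the temperature. For oscillators, six fixed masks do it exactly, for closed and open dynamics and at the optimal photon cost. One image then replaces the scan over FRFT orders, interferometer phases and input modes.

\appendix

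\section{The ideal pointer}
\label{app:pointer}

Let $\Gamma_j$ be Kraus operators of $\Phi$. The output of Eq.~(\ref{eq:ideal}) has the purification
\begin{equation*}
\Psi_j(u)=g(u)\,e^{iu\bH_F}\Gamma_je^{-iu\bH_I}\rho^{1/2}.
\end{equation*}
The operator $e^{isq}$ maps $\Psi(u)$ to $\Psi(u+s)$. The characteristic function of $I_0$ is therefore
\begin{equation}
\begin{split}
\tilde I_0(s)={}&\int du\,g^*(u)g(u+s)\\
&\times\Tr\left[e^{is\bH_F}\Phi\left(e^{-i(u+s)\bH_I}\rho\,e^{iu\bH_I}\right)\right].
\end{split}
\label{eq:char}
\end{equation}
By continuity in trace norm, we may assume that $\rho$ populates finitely many levels. Insert $\rho=\sum_{n,n'}\Pi^I_n\rho\,\Pi^I_{n'}$ and put $\nu=\varepsilon^I_n-\varepsilon^I_{n'}$. The term $(n,n')$ carries the factor
\begin{equation*}
\int du\,g^*(u)g(u+s)e^{-iu\nu}=\int dq\,\hat g^*(q-\nu)\hat g(q)e^{isq}.
\end{equation*}
For $n\ne n'$, either hypothesis of Eq.~(\ref{eq:conv}) makes this term vanish. The diagonal terms give
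\begin{equation}
\tilde I_0(s)=G(s)C(s),\qquad C(s)=\int dq\,|\hat g|^2e^{isq},
\label{eq:GC}
\end{equation}
which is Eq.~(\ref{eq:conv}).

For a general $g$, let $\epsilon$ be the weight of $|\hat g|^2$ outside $|q|\le\Delta_I/2$. Markov's inequality gives $\epsilon\le16\|g''\|^2/\Delta_I^4$. We may assume $\epsilon<1$. Removing this part of $\hat g$ and normalizing changes the pointer state by $\sqrt\epsilon$ in trace distance. Each of $I_0$ and $P_g$ then changes by at most $\sqrt\epsilon$, and they become equal. Thus $d(I_0,P_g)\le2\sqrt\epsilon$, which proves Eq.~(\ref{eq:coh}).

\section{The error of the tilted medium}
\label{app:tilt}

With $\mu=\theta^2/k$, Eqs.~(\ref{eq:parax}) and (\ref{eq:tilt}) become
\begin{equation}
i\partial_z\Psi=\left[\bH_I+v(z-u)-\frac\mu2\partial_u^2\right]\Psi .
\label{eq:mu}
\end{equation}
The generator is a fixed self-adjoint operator plus a bounded, continuously differentiable function of $z$. It therefore has a unitary propagator $\mathcal U_\mu(z,z')$, which preserves the domain of the fixed operator and is strongly differentiable on it \cite{Phillips}. The same holds for the propagator $U(t,t')$ of $\bH(t)$.

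We first bound the derivatives of
\begin{equation*}
\Omega(t)=U(t,0)e^{it\bH_I},\qquad t\in\mathbb R .
\end{equation*}
Since $v$ vanishes at negative times, $\Omega(t)=U(t,t-L)$ for any fixed $L>t$. This is the propagator $Y(L,0)$ of the Hamiltonian $\bH_I+v(s+t-L)$ in the time $s$. Now $t$ enters only through the bounded term, so we can differentiate the Dyson series in norm:
\begin{align*}
\Omega'={}&-i\int_0^L ds\,Y(L,s)\,\dot v\,Y(s,0),\\
\Omega''={}&-i\int_0^L ds\,Y(L,s)\,\ddot v\,Y(s,0)\\
&-2\int_0^L\! ds\int_0^s\! ds'\,Y(L,s)\,\dot v\,Y(s,s')\,\dot v\,Y(s',0).
\end{align*}
Each derivative of $v$ is evaluated at $s+t-L$ or $s'+t-L$, according to its position. Hence $\|\Omega'\|\le a_1$ and $\|\Omega''\|\le a_2$, with the constants (\ref{eq:a}). This step removes $\bH_I$ from the estimates.

For $\mu=0$ and the input $g(u)\psi$, with $\psi$ a unit vector in the domain of $\bH_I$, the solution is
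\begin{equation*}
\Psi_0(z,u)=g(u)\,U(z-u,z_{in}-u)\psi=g(u)\,\Omega(z-u)\psi_z ,
\end{equation*}
where $\psi_z=e^{-i(z-z_{in})\bH_I}\psi$. We used $z_{in}-u\le0$ on the support of $g$. There we also have $z_{out}-u\ge\tau$, so
\begin{equation*}
\Psi_0(z_{out},u)=g(u)\,e^{-i(\frac T2-u)\bH_F}U(\tau,0)\,e^{-i(\frac T2+u)\bH_I}\psi .
\end{equation*}
This is the sequence (\ref{eq:ideal}) with a free evolution of duration $T/2$ on each side. The last one does not affect $q$. The first one leaves $P$ unchanged, and leaves $\rho$ unchanged if it is stationary. For other states, $I_0$ in Eq.~(\ref{eq:main}) refers to the input propagated freely to $z=0$, and Eq.~(\ref{eq:coh}) applies to it unchanged.

The bounds on $\Omega$ show that $\Psi_0$ lies in the domain of $\partial_u^2$, with
\begin{equation}
\partial_u^2\Psi_0=\left(g''\,\Omega-2g'\,\Omega'+g\,\Omega''\right)\psi_z .
\label{eq:leibniz}
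\end{equation}
It also lies in the domain of $\bH_I$. We may thus differentiate $\mathcal U_\mu(z_{out},z)\Psi_0(z)$ and integrate over $z$. At the exit face this gives
\begin{equation}
\Psi-\Psi_0=\frac{i\mu}{2}\int_{z_{in}}^{z_{out}}dz\;\mathcal U_\mu(z_{out},z)\,\partial_u^2\Psi_0(z).
\label{eq:duhamel}
\end{equation}
Both sides are bounded linear functions of $\psi$, so the identity holds for all $\psi$.

For two fields of norm at most one, the Cauchy-Schwarz inequality bounds the distance $d$ between their intensities by the norm of their difference. Write $\rho=\sum_jp_j|\psi^j\rangle\langle\psi^j|$. Convexity and Eq.~(\ref{eq:duhamel}) give
\begin{equation*}
d(I,I_0)\le\frac\mu2\int_{z_{in}}^{z_{out}} dz\,\Big(\sum_jp_j\|\partial_u^2\Psi_0^j(z)\|^2\Big)^{1/2}.
\end{equation*}
By Eq.~(\ref{eq:leibniz}) and the triangle inequality, the integrand is at most $\|g''\|+2b_1\|g'\|+b_2$, where
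\begin{equation*}
b_l=\sup_{t,z}\Big(\sum_jp_j\|\Omega^{(l)}(t)\psi^j_z\|^2\Big)^{1/2}.
\end{equation*}
Since $b_l\le\sup_t\|\Omega^{(l)}(t)\|$, Eq.~(\ref{eq:main}) follows.

Suppose now that $\bH_I\psi^j=\varepsilon_j\psi^j$, so that $\psi_z^j$ is $\psi^j$ up to a phase. The vector $\chi_j(t)=\Omega(t)\psi^j$ is twice differentiable and obeys $i\chi_j'=[\bH(t)-\varepsilon_j]\chi_j$. Because $\bH_I$ is closed, this equation can be differentiated again:
\begin{equation*}
\chi_j''=-[\bH(t)-\varepsilon_j]^2\chi_j-i\dot v(t)\chi_j .
\end{equation*}
Moreover, $\sum_jp_j\|[\bH(t)-\varepsilon_j]^l\chi_j\|^2=\langle\W_t^{2l}\rangle$. Hence $b_1$ and $b_2$ are also bounded by the constants (\ref{eq:amom}). The estimate for an unwanted potential $\delta V$ follows from the same Duhamel argument as Eq.~(\ref{eq:duhamel}).

Finally, we show that the order $\theta^2$ is attained. Use Eqs.~(\ref{eq:window}) and (\ref{eq:ramp}) with a constant $v_0$, so that the system factors out. By the Dyson series, $\mathcal U_\mu\to\mathcal U_0$ strongly as $\mu\to0$. Up to a global phase, Eq.~(\ref{eq:duhamel}) then gives $\Psi=e^{iv_0u}[g+\mu g_1]+o(\mu)$ in $L^2$, with
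\begin{equation*}
\begin{split}
g_1={}&\tfrac i2(\tau+T)g''-(c_1-v_0u)g'\\
&-\tfrac i2(c_2-v_0^2u)g+\tfrac12v_0g .
\end{split}
\end{equation*}
The real constants are defined by $\int dz\,v(z-u)^l=c_l-v_0^lu$. Since $\hat g$ is real, $2\hat g\,\mathrm{Re}\,\hat g_1=-F'$, where $F(q)=(v_0^2/2+v_0q)\hat g(q)^2$. This function vanishes at infinity, so $\frac12\int dq\,|F'|\ge F(0)$. Using $\hat g(0)^2=T/(3\pi)$, we find
\begin{equation*}
d(I,I_0)\ge\frac{\theta^2Tv_0^2}{6\pi k}+o(\theta^2).
\end{equation*}
For $T\gg\tau\gg1/|v_0|$, the upper bound (\ref{eq:main}) exceeds this leading term by a factor of about $3\pi$.

\section{Technical details of the six-mask meter}
\label{app:masks}

To verify Eq.~(\ref{eq:three}), set $t=\tan(\alpha/2)$ and $b=\sin\alpha$. The action of the three factors on $(\bX,\bP)$ is
\begin{equation*}
\begin{pmatrix}1&0\\-t&1\end{pmatrix}\!
\begin{pmatrix}1&b\\0&1\end{pmatrix}\!
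\begin{pmatrix}1&0\\-t&1\end{pmatrix}
=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix}.
\end{equation*}
The two sides of Eq.~(\ref{eq:three}) therefore agree up to a phase. This phase matters, because its dependence on $u$ would move the pointer. To fix it, apply the factors to $e^{-X^2/2}$. The first gives $e^{-(1+it)X^2/2}$. Since $1+ib(1+it)=e^{i\alpha}$, the second gives $e^{-i\alpha/2}e^{-(1-it)X^2/2}$ for $|\alpha|<\pi$. The third leaves $e^{-i\alpha/2}e^{-X^2/2}$, as required. Increasing $\alpha$ by $2\pi$ leaves the three factors unchanged and reverses the sign of $e^{-i\alpha(n+1/2)}$, which explains $(-1)^j$.

The lines where $\alpha$ is an odd multiple of $\pi$ have zero measure, so the masks are unitary. Their divergent curvature can be avoided with five masks per group. One reduces $\alpha$ to $(-\pi,\pi]$, applies Eq.~(\ref{eq:three}) twice with half that angle, and merges the two adjacent masks. All quadratic coefficients are then bounded.

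Completing squares brings any oscillator to the form $\bX=(x-x_0)/\sigma$, $\bP=-i\sigma\partial_x+\zeta_1\bX+\zeta_0$. The terms with $\zeta_0$ and $\zeta_1$ are produced by the phases $\pm(\zeta_1\bX^2/2+\zeta_0\bX)$, which we include in the outer masks. The middle mask then lies in the Fourier plane of $x$.

Consecutive masks are separated by a distance $4f$. A cylindrical lens of focal length $2f$, placed midway and acting on $x$, performs the Fourier transform. Two cylindrical lenses of focal length $f$, placed at $f$ and $3f$ and acting on $y$, have total ray matrix $-1$ and so image $y$ with no added curvature. The resulting inversions of $x$ and $y$ are compensated by mirroring the later elements.

For the flat profile, $C(s)=1-|s|/T$ when $|s|\le T$. By Eq.~(\ref{eq:GC}), the expectation of Eq.~(\ref{eq:est}) is
\begin{equation*}
\frac{\Delta}{2\pi}\int_{-\pi/\Delta}^{\pi/\Delta}ds\,G(s)e^{-is\W}=P(\W).
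\end{equation*}
For one photon, Parseval's identity gives
\begin{equation*}
\sum_\W\hat P(\W)^2=\frac{\Delta}{2\pi}\int_{-\pi/\Delta}^{\pi/\Delta}\frac{ds}{C(s)^2}=\frac{T\Delta}{T\Delta-\pi}.
\end{equation*}
This bounds the summed variance. Averaging over $N$ independent photons proves Eq.~(\ref{eq:var}).

To obtain Eq.~(\ref{eq:tol}), purify the state and the process, and replace the masks one at a time, starting from the last. Replacing mask $j$ changes the field just behind it by a vector of norm $e_j$. The later elements cannot increase this norm, and the triangle inequality gives the claim.

\section{Bounds on the number of photons}
\label{app:lower}

Let $P_j=P(jM\omega)$ and $S=\sum_{j=1}^KP_j\le1$. Relative frequencies have
\begin{equation*}
NR=S-\sum_jP_j^2\le S-S^2/K\le1-1/K,
\end{equation*}
which is Eq.~(\ref{eq:R0}).

For Eq.~(\ref{eq:all}), consider the map that draws $j\in\{1,\dots,K\}$ with probability $Q_j$ and applies the isometry $|n\rangle\mapsto|n+jM\rangle$. It has $P_j=Q_j$. Any strategy with $N$ uses can be simulated from $N$ independent draws, so the classical minimax bound \cite{Steinhaus} applies. Explicitly, with counts $N_j$, the estimator $(N_j+\sqrt N/K)/(N+\sqrt N)$ has error $(1-1/K)/(1+\sqrt N)^2$ for every $Q$. It is the posterior mean for the Dirichlet prior with parameters $\sqrt N/K$. No estimator has a smaller average error under that prior, which proves Eq.~(\ref{eq:all}).

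For Eq.~(\ref{eq:lower}), we combine a bound on the trace of the Fisher information with the van Trees inequality \cite{GillLevit}. This method is used for quantum states in Ref.~\cite{GillMassar} and for quantized classical samples in Ref.~\cite{Barnes}. Here it requires a suitable family of unitary processes.

Take the orthonormal vectors of zero sum in $\mathbb R^K$
\begin{equation*}
f_i=\frac{(1,\dots,1,-i,0,\dots,0)}{\sqrt{i(i+1)}},\qquad i=1,\dots,K-1,
\end{equation*}
with $i$ leading ones. Their components obey $\sum_i|f_i(j)|\le1+\ln K$. Fix $0<\eta<1$ and set
\begin{equation*}
Q_j=\frac1K+\sum_i\xi_if_i(j),\qquad|\xi_i|\le h\equiv\frac{\eta}{K(1+\ln K)},
\end{equation*}
so that $Q_j\ge(1-\eta)/K$.

Write the level $|jM+l\rangle$, with $0\le l<M$, as $|j\rangle\otimes|l\rangle$. Our processes act on the first factor only. Let $\mathcal K$ be the span of $|1\rangle,\dots,|K\rangle$, let $|a\rangle=\sum_j\sqrt{Q_j}\,|j\rangle$, and let $|a_0\rangle$ be its value at $\xi=0$. Choose a fixed unitary $U_0$ with four properties. It sends $|0\rangle$ to $|a_0\rangle$. It sends the span of $|K+1\rangle,\dots,|2K-1\rangle$ onto the orthogonal complement of $|a_0\rangle$ in $\mathcal K$. It sends $\mathcal K$ onto the span of $|0\rangle,|K+1\rangle,\dots,|2K-1\rangle$. It fixes all higher levels.

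Now write $|a\rangle=\cos\varphi\,|a_0\rangle+\sin\varphi\,|e\rangle$, with $|e\rangle$ a real unit vector orthogonal to $|a_0\rangle$. Put $|b\rangle=\varphi|e\rangle$, which is smooth in $\xi$, and define
\begin{equation*}
U_\xi=e^{A}U_0,\qquad A=|b\rangle\langle a_0|-|a_0\rangle\langle b| .
\end{equation*}
Then $U_\xi|0\rangle=|a\rangle$. The only other columns that depend on $\xi$ have $K<j<2K$. They lie in $\mathcal K$ and so give negative work. Consequently,
\begin{equation}
P_j=p_*Q_j+c_j,\qquad p_*=1-e^{-\beta M\omega},
\label{eq:affine}
\end{equation}
with $c_j$ independent of $\xi$.

Let a dot denote the derivative along a unit direction in $\xi$. We have $|\dot b|^2=\dot\varphi^2+\varphi^2|\dot e|^2$ and $|\dot a|^2=\dot\varphi^2+\sin^2\!\varphi\,|\dot e|^2$. Also $\varphi/\sin\varphi\le1/\cos\varphi$, and $\cos\varphi=\sum_j\sqrt{Q_j/K}\ge\sqrt{1-\eta}$. Therefore
\begin{equation}
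\begin{split}
\|\dot U_\xi\|^2&\le\|\dot A\|^2=|\dot b|^2\le\frac{|\dot a|^2}{1-\eta}\\
&=\frac{1}{1-\eta}\sum_j\frac{\dot Q_j^2}{4Q_j}\le\frac{K}{4(1-\eta)^2},
\end{split}
\label{eq:speed}
\end{equation}
where the point $\varphi=0$ follows by continuity.

Condition on all earlier outcomes. The next photon undergoes $U_\xi\otimes\Lambda+1\otimes(1-\Lambda)$, where $\Lambda$ projects on the paths that cross the process. Its purified output $\psi$ thus has $\|\dot\psi\|\le\|\dot U_\xi\|$. For measurement operators $E_o$ and probabilities $p_o=\langle\psi|E_o|\psi\rangle$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\dot p_o^2\le4p_o\langle\dot\psi|E_o|\dot\psi\rangle .
\end{equation*}
In particular, $\nabla p_o=0$ wherever $p_o=0$. Summing over $o$ shows that the Fisher matrix
\begin{equation*}
J=\sum_{o:\,p_o>0}\frac{\nabla p_o\,\nabla p_o^{\,\mathsf T}}{p_o}
\end{equation*}
has norm at most $K/(1-\eta)^2$. Its rank is at most $r$, because there are at most $D$ gradients, they sum to zero, and they lie in $\mathbb R^{K-1}$. The score of each round has zero conditional mean, so the information of successive rounds adds. For the complete record,
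\begin{equation*}
\Tr J_N\le\frac{NrK}{(1-\eta)^2}.
\end{equation*}

Give $\xi$ the prior density $\prod_ih^{-1}\cos^2(\pi\xi_i/2h)$, whose Fisher information is $\pi^2/h^2$ per coordinate. Condition on any random choices made by the scheme, and let $\varrho$ be the joint density of $\xi$ and the record. For any estimator $\hat\xi$, integration by parts gives $\mathbb E[(\hat\xi-\xi)\cdot\nabla\ln\varrho]=K-1$. By the Cauchy-Schwarz inequality,
\begin{equation*}
\mathbb E|\hat\xi-\xi|^2\ge\frac{(K-1)^2}{NrK/(1-\eta)^2+(K-1)\pi^2/h^2}.
\end{equation*}
The denominator is at most $NrK[(1-\eta)^{-2}+\gamma^3\eta^{-2}]$. For $\eta=\gamma/(1+\gamma)$, this equals $NrK(1+\gamma)^3$.

Given an estimator $\hat P$, take $\hat\xi_i=\sum_jf_i(j)(\hat P_j-c_j)/p_*$. By Eq.~(\ref{eq:affine}), the prior average of $R$ is at least $p_*^2\,\mathbb E|\hat\xi-\xi|^2$. Hence some $U_\xi$ satisfies Eq.~(\ref{eq:lower}).

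For the random shifts used above, the purified output is $\sum_j\sqrt{Q_j}\,|j\rangle\otimes\psi_j$, with unit vectors $\psi_j$ independent of $\xi$. Thus $\|\dot\psi\|^2=|\dot a|^2$ obeys the same bound as in Eq.~(\ref{eq:speed}), while $P_j=Q_j$. The same argument then gives Eq.~(\ref{eq:lower}) without its first factor.

\end{document}
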